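# MONOTONICITY AND UNIQUENESS OF THERMAL SHOCK WAVES IN HOT ELECTRON GAS AT EVERY MACH NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersonic heat motion in an ultrarelativistic gas is studied with the nonlinear relaxation-time kinetic equation of Anderson and Witting. For every Mach number above one, the equation is proved to have a shock profile with strictly increasing temperature. Up to translation, this is the only profile whose temperature stays between its end values. An explicit bound on its thickness is obtained. No smallness of the shock is assumed.

## 1 Introduction

Short laser pulses produce electrons with energies far above their rest energy. Marciak-Kozlowska and Kozlowski [1] described heat motion in such a gas by the Heaviside equation with convection. They noted that for $T\gg mc^2$ the sound velocity is $v_S=c/\sqrt3$, and suggested that supersonic motion heats the plasma through thermal shock waves. Their equation is linear, and no shock is constructed in [1].

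Let $V_T$ be the velocity at which the undisturbed gas enters the front, and let $M_T=V_T/v_S<\sqrt3$ be the Mach number. Taub's conditions [2] fix the jump across the front, but its interior requires a dissipative theory. The nonlinear relativistic theory of Maxwell–Cattaneo type, due to Israel and Stewart, has smooth profiles only below a critical Mach number [3, 4]. With the coefficients of kinetic theory this number is $3/\sqrt5$ [5].

These coefficients come from truncating the Anderson–Witting equation [6]. For the full equation, Calzetta [5] found the decay rates of the linearized shock tails at every Mach number, and Gavassino [7] gave a general theory of such tails. These are the closest earlier works. They do not show that the tails are joined by a nonlinear solution, or whether such a solution is monotone or unique. For the Boltzmann and Landau equations, the existence and uniqueness theorems known to me concern weak shocks [8–11]. Large profiles have been constructed for kinetic models of a single conservation law [12, 13], where a comparison principle is available.

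Here the Anderson–Witting equation is treated in the massless limit, with both energy and momentum conserved. With shock profiles defined as in Section 2, the following will be proved.

**(i)** There is no shock profile for $M_T\le1$.

**(ii)** For every $1<M_T<\sqrt3$ and every upstream temperature $T_->0$ there is a profile with $C^1$ velocity and temperature. The velocity decreases strictly, and the temperature increases strictly to
$$T_+=T_-\left(\frac{3M_T^2-1}{3-M_T^2}\right)^{1/4}.\tag{1}$$

**(iii)** Up to translation, it is the only profile with these upstream data and $T_-\le T\le T_+$ everywhere. In particular, it is the only monotone one.

**(iv)** The middle 80% of the velocity drop occurs in a layer of thickness less than
$$\frac{31\,M_T}{M_T^2-1}\,c\,\tau_{\max},\tag{2}$$
where $\tau_{\max}$ is the largest relaxation time on $[T_-,T_+]$.

The value (1) is Taub's, and the algebraic reduction (7) below is also known [4, 5]. Taking the velocity as independent variable and comparing solutions in $L^1$ are classical devices. The new steps are the single-crossing property (A) and the strict inequality (B).

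## 2 The model

**The kinetic equation.** Velocities are measured in units of $c$. The distribution function $f$ of massless carriers with four-momentum $q$ obeys
$$q^\alpha\partial_\alpha f=\frac{U\cdot q}{c\tau}\,(f_{\rm eq}-f).\tag{3}$$
Here $f_{\rm eq}$ is the Fermi–Dirac or Jüttner function of $U\cdot q/T$ at zero chemical potential, so the energy density is $e\propto T^4$. The relaxation time $\tau(T)>0$ is any continuous function. The four-velocity $U$ and the temperature are fixed by the Landau condition $T^{\alpha\beta}U_\beta=eU^\alpha$.

In the rest frame of the shock the gas moves along the $X$ axis with velocity $v$. The function $f$ depends on $X$, on $|\mathbf q|$ and on the cosine $\mu$ of the angle with the axis. Put
$$dx=\frac{dX}{c\tau\sqrt{1-v^2}},\qquad \xi=\frac1\mu,\qquad \nu=1-v\mu,\qquad \langle\,\cdot\,\rangle=\frac12\int_{-1}^1\cdot\;d\mu .$$
A prime on a function of $x$ denotes $d/dx$. Let $I\propto\int|\mathbf q|^3f\,d|\mathbf q|$ be normalized by $T^{00}=\langle I\rangle$. Then Eq. (3) and the Landau condition give
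$$\partial_xI=(\xi-v)(B-I),\qquad B=\frac{e(1-v^2)^2}{\nu^4},\tag{4}$$
$$\langle\nu I\rangle=e,\qquad\langle\mu\nu I\rangle=ev.\tag{5}$$
The equilibrium intensity $B$ satisfies (5) identically.

A *shock profile* is a bounded, nonconstant solution of (4) and (5) for which $v\in(0,1)$ and $e>0$ are continuous and have limits $v_\pm\in(0,1)$, $e_\pm>0$ as $x\to\pm\infty$. Thus $M_T=\sqrt3\,v_-$.

For given $v$ and $e$, the bounded solution of (4) is
$$I(x,\mu)=\int_{-\infty}^xB(y,\mu)\,(\xi-v(y))\exp\Big[-\int_y^x(\xi-v)\Big]dy,\qquad\mu>0.\tag{6}$$
This is an average of $B$ over $y<x$. For $\mu<0$ it is the corresponding average over $y>x$. The same formulas with $f_{\rm eq}$ in place of $B$ recover $f$. Write $D=I-B$.

**Conservation laws and the Mach number.** By (4) and (5), the fluxes $\langle\mu I\rangle>0$ and $\langle\mu^2I\rangle$ are constant. Multiplying $I$ and $e$ by a constant, we may assume that they equal $1$ and $\kappa$. Then (5) gives
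$$e=\frac1v-\kappa,\qquad \langle I\rangle=E(v):=v+\frac1v-\kappa.\tag{7}$$
So $B=B(v,\mu)$, and integration gives
$$\langle B\rangle=E-v^2\Pi,\quad\langle\mu B\rangle=1-v\Pi,\quad\langle\mu^2B\rangle=\kappa-\Pi,\quad \Pi=\frac{4\kappa v-1-3v^2}{3v(1-v^2)}.\tag{8}$$

Every profile has $v\in C^1$. Indeed, $|I(x+z,\mu)-I(x,\mu)|\le C\min(1,|z/\mu|)$, so $E(v(x))$, and hence $v$, is Hölder continuous with exponent $1/2$. By (6), $|D|\le C|\mu|^{1/2}$. Therefore $\langle I\rangle$ has the continuous derivative $-\langle(\xi-v)D\rangle$.

At both ends $D\to0$, so $\Pi(v_\pm)=0$. Hence either $v_+=v_-$ or $v_+v_-=1/3$. Since $B^{-1/4}$ is proportional to $\nu$, the entropy flux $S=\langle\mu I^{3/4}\rangle$ satisfies
$$S'=\tfrac34\big\langle\nu\,(I^{-1/4}-B^{-1/4})(B-I)\big\rangle\ge0 .$$
It is constant only for constant solutions. At the ends $e_\pm=3(1-v_\pm^2)/4v_\pm$ and $S_\pm^4=\frac{27}{64}v_\pm(1-v_\pm^2)$. A profile therefore has $v_+v_-=1/3$ and
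$$0<S_+^4-S_-^4=\tfrac{27}{64}(v_--v_+)^3 .$$
Thus $v_->1/\sqrt3$, which proves (i). The ratio $e_+/e_-$ gives (1).

**The equilibrium intensity.** From now on fix $v_-\in(1/\sqrt3,1)$ and put
$$v_+=\frac1{3v_-},\quad\varepsilon=v_--v_+,\quad\kappa=\tfrac34(v_-+v_+),\quad k=\frac1\kappa,\quad\xi_1=\frac2{\sqrt3}.$$
Then $1<k<\xi_1$. Since $k=\xi_1(1+3\varepsilon^2/4)^{-1/2}$, we have
$$\xi_1-k\le\tfrac{\sqrt3}{4}\,\varepsilon^2.\tag{9}$$

For $v_+<v<v_-$ write
$$\Pi=ps,\qquad p=\frac{v-v_+}{v(1+v)},\qquad s=\frac{v_--v}{1-v}.$$
As $v_+>1/3$, the function $p$ increases and $0<p<1/3$. The function $s$ decreases, and $0<s<\kappa$ because
$$\kappa-s(v_+)=\frac{(1-v_-)(3v_-^2+6v_--1)}{4v_-(3v_--1)}>0.$$

We have $\mu^4B=G(v)(\xi-v)^{-4}$ with $G=(1-\kappa v)(1-v^2)^2/v$. Put
$$g=-\frac{d\log G}{dv}=\frac1{v(1-\kappa v)}+\frac{4v}{1-v^2}.$$
Direct calculation gives $g\,(k-v)=4-3k\Pi>3$, and so
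$$\partial_v\log B=\frac{\delta}{\xi-v},\qquad\delta=4-g\,(\xi-v)=3k\Pi-g\,(\xi-k).\tag{10}$$
It follows that
$$\partial_vB>0\ \text{ for }\kappa\le\mu\le1,\qquad\partial_vB<0\ \text{ for }-1\le\mu\le\sqrt3/2.\tag{11}$$
The cases $\mu\ge\kappa$ and $\mu\le0$ are immediate. For $\xi\ge\xi_1$, note that $\delta$ decreases strictly with $\kappa$ at fixed $v$ and $\xi$. At $\kappa=\sqrt3/2$ one has $\Pi\le0$, and hence $\delta\le0$.

**Trial profiles and the angular distribution.** Let $u(v)$ be continuous on $(v_+,v_-)$, with
$$u_0(v):=v^2(k-v)\Pi\le u(v)\le u_1,\tag{12}$$
where $u_1$ is a constant. Solve $v'=-u(v)$, $v(0)=1/\sqrt3$, on its maximal interval $(x_-,x_+)$, and continue $v$ by constants beyond any finite end. Define $e=1/v-\kappa$ and $I$ by (6). Condition (5) is not yet imposed.

For $\mu>0$, integration by parts gives
$$D(v,\mu)=\int_v^{v_-}\partial_vB(w,\mu)\exp\Big[-\int_v^w\frac{\xi-z}{u(z)}\,dz\Big]dw.\tag{13}$$
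For $\mu<0$ the same formula holds with upper limit $v_+$ in place of $v_-$. By (11), $D>0$ for $\mu<0$ and for $\mu\ge\kappa$, while $D<0$ for $0<\mu\le\sqrt3/2$. The remaining interval is the difficult one.

> **(A)** For every trial profile and every $x\in(x_-,x_+)$ there is $\mu_*\in(\sqrt3/2,\kappa)$ such that $D<0$ on $(0,\mu_*)$ and $D>0$ on $(\mu_*,1]$. Moreover, $I/B$ increases with $\mu$ on $[\mu_*,1]$.

To prove this, fix $\xi\in[1,\xi_1]$ and put
$$\ell=\xi-v,\quad W=\mu^4I,\quad Y=\frac BI,\quad\chi=-\ell\,\partial_\xi\log W-3,\quad\eta=\frac u{\ell^2}.$$
Then $-\partial_\xi\log(I/B)=(\chi-1)/\ell$. It suffices to show that $Y\le1$ implies $\chi>1$, since then $I/B$ increases with $\mu$ wherever it is at least one.

By (6), $-\partial_\xi\log W$ is an average of $3/(\xi-v(y))+x-y$ over $y<x$. Hence $\chi>0$, and $\chi\to1$, $Y\to1$ as $x\to x_-$. Let a dot denote $\ell^{-1}d/dx$. Equation (4) and its $\xi$ derivative give
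$$(\log Y)^{\cdot}=1-Y-\eta\delta,\qquad\dot\chi=1-\chi Y+\eta(3+\chi).\tag{14}$$

Put $K=1/p$. Then $K>3$, and $K$ increases with $x$. Consider
$$F_0=\log\chi,\qquad F_1=\log\chi+K\log Y,\qquad F=\max(F_0,F_1).$$
We show that $F$ is strictly increasing at every point where $F\le0$.

If $Y\le1$ and $F_0\le0$, then (14) gives $\dot F_0\ge4\eta>0$.

If $Y\ge1$ and $F_1\le0$, then $\xi>k$ by (11), and $1/\chi\ge Y^K\ge1$. So (14) gives
$$\dot F_1\ge\eta(4-K\delta)-\Delta,\qquad\Delta=Y+K(Y-1)-Y^K.\tag{15}$$
Write $a=k-v$, $d=\xi-k$, $h=v^2/\ell$ and $\sigma=ks<1$, so that $\ell=a+d$. By (10) and (12),
$$\eta(4-K\delta)\ge R:=\frac{hs}{\ell}\big[pa(4-3\sigma)+3d\big].\tag{16}$$

Next we bound $\Delta$. Taylor's formula gives $\Delta\le(Y-1)-\frac12K(K-1)(Y-1)^2$. This is at most $3p^2/4$, and also at most $1-1/Y$. For $v\le w\le v_-$, the inequality $B(w,\kappa)\ge B(v,\kappa)$ implies
$$\frac{B(w,\mu)}{B(v,\mu)}\ge\Big[1-\frac{d\,(w-v)}{a\,(\xi-w)}\Big]^4\ge1-\frac{4ds}{(1-s)\ell},$$
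where $w-v\le s(1-v)\le sa\le s\ell$ was used. Since $1/Y$ is an average of these ratios,
$$\Delta\le\min\Big\{\frac{3p^2}4,\ \frac{4ds}{(1-s)\ell}\Big\}.\tag{17}$$

It remains to check that $R$ exceeds this minimum. Since $p<1/3$, we have $R\ge hsp(4-3\sigma)$. Since $4v^3-3v+1=(v+1)(2v-1)^2\ge0$ and $v>1/3$, we also have
$$p\le\frac{v-1/3}{v(1+v)}\le\frac{4v^2}{3(1+v)}\le\frac{v^2}{\xi_1-v}\le h.$$
There are three cases.

1. Let $\sigma\ge1/3$. Then $\sigma(4-3\sigma)\ge1$, so $R\ge\kappa p^2>3p^2/4$.

2. Let $\sigma<1/3$ and $4hs\ge p$. Then $R>3hsp\ge3p^2/4$.

3. Let $\sigma<1/3$ and $4hs<p$. Then $v>1/2$, because $v\le1/2$ would give $v_->2/3$ and $s>1/3$. The inequality $4hs<p$ implies
$$v_--v<\rho(v)\,(v-v_+),\qquad\rho(v)=\frac{(1-v)(\xi_1-v)}{4v^3(1+v)}.$$
The function $\rho$ decreases and $\rho(1/2)<1$, so $v>(v_-+v_+)/2>1/\sqrt3$. Hence $h>1/\sqrt3$, $s<1/6$ and $\rho<1/4$. The last inequality gives $\varepsilon<\frac54(v-v_+)$.

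   As $R>3hs(pa+d)/\ell$ and $s<1/6$, it is enough to prove $h(pa+d)\ge\frac85d$. For $v\ge4/5$ this follows from $h>8/5$. For $v<4/5$, concavity gives $v/(1+v)\ge\frac67(v-\frac13)$, and (9) gives $d<0.68\,(v-v_+)^2$. Thus $v^2p\ge\frac67(v-v_+)^2\ge\frac54d$, and
$$h(pa+d)=v^2p+h(1-p)d\ge\big(\tfrac54+\tfrac38\big)d\ge\tfrac85d.$$

So $\dot F_1>0$ in (15), and $F$ is strictly increasing wherever $F\le0$. Since $F\to0$ as $x\to x_-$, it follows that $F>0$ throughout. For $Y\le1$ this says $\chi>1$, and (A) is proved.

**Existence of the shock.** The failure of (5) is measured by three bounded functions. By (8) they can be written in two ways:
$$\begin{aligned}J&=\langle(1-\mu^2)I\rangle-(E-\kappa)=\langle(1-\mu^2)D\rangle+(1-v^2)\Pi,\\ H_\pm&=\langle\mu(1\pm\mu)I\rangle-(1\pm\kappa)=\langle\mu(1\pm\mu)D\rangle-(v\pm1)\Pi.\end{aligned}$$
If all three vanish, then (5) holds. For real $\theta$ put
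$$\Phi_\theta=(1-v^2)(\theta-v)\Pi+\big\langle(1-\mu^2)(\theta-\xi)D\big\rangle.$$
Equation (4) gives, for every $\theta$,
$$J'=\Phi_\theta-(\theta-v)J+\frac{1-v^2}{v^2}\,v',\qquad H_\pm'=-J+(v\mp1)H_\pm.\tag{18}$$

On the closed convex set (12), with the topology of locally uniform convergence, define
$$\mathcal Tu=\frac{v^2}{1-v^2}\max(\Phi_k,\Phi_{\xi_1}).$$
The function $\Phi_\theta$ is affine in $\theta$. At $\theta=1/\mu_*\in(k,\xi_1)$ its integrand is nonnegative by (A). Hence $\mathcal Tu\ge u_0$.

By (13), $|D|\le C\min(1,u_1|\mu|)$, with $C$ depending only on $v_-$. Thus $\mathcal Tu\le C(1+\log u_1)\le u_1$ for large $u_1$, which we now fix.

Continuity of $\mathcal T$ follows from (13) by dominated convergence. Moreover, $\partial_vD=(\xi-v)D/u-\partial_vB$ is bounded on compact subsets of $(v_+,v_-)$, uniformly in $\mu$ and $u$. Together with $|D|\le Cu_1|\mu|$, this makes the functions $\mathcal Tu$ locally equicontinuous. The Schauder–Tychonoff theorem now gives a fixed point $u=\mathcal Tu$.

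At the fixed point, (18) becomes
$$J'=-(\theta-v)J\quad\text{on }(x_-,x_+),\qquad\theta=\theta(x)\in\{k,\xi_1\}.\tag{19}$$
We must exclude finite ends. If $x_+$ is finite, then at $x_+$ we have $\Pi=0$ and $D=0$ for $\mu<0$. Passing to the limit in (A) gives a value $\mu_*$ with $(\mu-\mu_*)D\ge0$ for $\mu>0$, and this is strict for $0<\mu<\sqrt3/2$. Therefore, at $x_+$,
$$(1+\mu_*)H_--\mu_*J=\langle(1-\mu)(\mu-\mu_*)D\rangle>0,\tag{20}$$
$$(1-\mu_*)H_+-\mu_*J=\langle(1+\mu)(\mu-\mu_*)D\rangle>0.\tag{21}$$

Suppose that $x_-$ is finite. There $\Pi=0$, $D=0$ for $\mu>0$, and $D>0$ for $\mu<0$. So $J>0$ and $H_-<0$ at $x_-$. By (19) and (18), $J$ stays positive and $H_-'\le H_-<0$ on $(x_-,x_+)$. If $x_+=\infty$, then $H_-$ is unbounded, which is impossible. If $x_+$ is finite, these signs contradict (20).

Hence $x_-=-\infty$. Boundedness as $x\to-\infty$, with (19) and (18), forces $J=0$ and then $H_+=0$. By (21), $x_+=\infty$. Boundedness as $x\to\infty$ then forces $H_-=0$. So (5) holds. Since $v'\le-u_0<0$ and $e=1/v-\kappa$, this proves (ii).

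The same bound on the slope gives
$$-v'\ge\frac{v(k-v)}{1-v^2}(v-v_+)(v_--v)\ge\tfrac14(v-v_+)(v_--v).\tag{22}$$
Therefore $v$ approaches its limits exponentially. It falls from $v_++0.9\varepsilon$ to $v_++0.1\varepsilon$ within an $x$ distance $4\ln81/\varepsilon$. Using $dX\le c\tau_{\max}dx$ and $\varepsilon=(M_T^2-1)/(\sqrt3M_T)$, we obtain (iv).

**Uniqueness of the shock.** Denote the solution just constructed by $\bar I(v,\mu)$, $\bar D(v,\mu)$, $\bar u(v)$, as functions of its own velocity. Put
$$\omega=(1-\mu^2)(k-\xi),\qquad\bar\Phi=\frac{1-v^2}{v^2}\,\bar u.$$
For a constant $b\in[0,1)$ put
$$\psi=\frac{\nu\bar D}{1-b\mu},\qquad\Theta_b=\langle|\omega\psi|\rangle.$$

> **(B)** $\Theta_0<\bar\Phi$ on $(v_+,v_-)$. Also, $\Theta_{v_-}<\bar\Phi$ for $v$ sufficiently close to $v_-$.

Differentiating $\langle\bar I\rangle=E(v)$ in $x$ gives $\bar\Phi=\langle(b-\xi)\psi\rangle$. Therefore
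$$\bar\Phi-\langle\omega\psi\rangle=\langle(k\mu^2-\mu+b-k)\psi\rangle.$$
By (5), $\psi$ is orthogonal to $1-b\mu$ and to $\mu(1-b\mu)$. Modulo these two polynomials, the quadratic above equals
$$\lambda\,\mu(\mu-\mu_*),\qquad\lambda=\frac{(k-b)(1-b^2)}{1-b\mu_*}.$$
By (A), $\mu(\mu-\mu_*)\psi\ge0$ for all $\mu$, and $\omega\psi$ is negative only for $\mu_*<\mu<\kappa$. Hence
$$\bar\Phi-\Theta_b\ge\frac12\int_{\mu_*}^1\Big[\lambda\mu(\mu-\mu_*)-2(1-\mu^2)(\xi-k)_+\Big]\psi\,d\mu.\tag{23}$$

The bracket increases with $\mu$ on this interval. So does $\psi=\nu B(\bar I/B-1)/(1-b\mu)$, which is positive for $\mu>\mu_*$, by (A). By Chebyshev's integral inequality, the right side of (23) is positive if the integral of the bracket is positive. That integral is at least
$$\tfrac12\lambda\mu_*(1-\mu_*)^2-\frac{k}{\mu_*}(1-\mu_*^2)(\kappa-\mu_*)^2.\tag{24}$$

For $b=0$ we have $\lambda=k$, and (24) is positive because $\mu_*^2>3/4$ and $\kappa<1$. For $b=v_-$, note that $\mu_*\to\kappa$ as $v\to v_-$, by (10) and (13). The second term of (24) then tends to zero, while the first stays bounded below by a positive constant. This proves (B).

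Now let $(v,I)$ be any profile with the same upstream data and $T_-\le T\le T_+$. By (7), $v_+\le v\le v_-$. No monotonicity is assumed. We compare the two solutions at equal velocity, putting
$$Z(x,\mu)=I(x,\mu)-\bar I(v(x),\mu),\qquad r=-\frac{v'}{\bar u(v)}-1.$$
Both solutions have $J=0$. Where $v_+<v<v_-$, Eq. (18) with $\theta=k$ and Eq. (4) give
$$r\,\bar\Phi=\langle\omega Z\rangle,\qquad\partial_xZ=-(\xi-v)Z+r\,(\xi-v)\bar D.\tag{25}$$
Introduce
$$A_b=\frac{|\mu\omega|}{1-b\mu},\qquad V_b(x)=\big\langle\operatorname{sgn}(\mu)\,A_b\,|Z|\big\rangle.$$

The profile might touch $v_\pm$. At such points put $\bar I=B(v_\pm,\cdot)$ and omit all terms containing $r$. This is legitimate for the following reason. By (B), $\langle A_0|\partial_v\bar I|\rangle=\Theta_0/\bar u<8$, so $v\mapsto\bar I$ is Lipschitz from $[v_+,v_-]$ into $L^1(A_0\,d\mu)$. Also, $v'=0$ at every point of contact. Thus $Z$ is locally Lipschitz in this space, with derivative $-(\xi-v)Z$ at those points. The weights $A_b$ are comparable to $A_0$, so $V_b$ is locally Lipschitz.

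We have the identities
$$|\xi-v|=|\xi-b|+(b-v)\operatorname{sgn}\mu,\qquad A_b|\xi-b|=|\omega|,\qquad\langle A_b|\xi-v||\bar D|\rangle=\Theta_b.$$
With them, (25) yields almost everywhere
$$V_b'+(b-v)V_b\le-\langle|\omega Z|\rangle+|r|\Theta_b\le-|r|\,(\bar\Phi-\Theta_b).\tag{26}$$

Choose $x_0$ so that $v(x)$ is close enough to $v_-$ for the second part of (B) whenever $x\le x_0$.

On $(-\infty,x_0]$ take $b=v_-$. The integrating factor $\exp\int_{x_0}^x(v_--v)$ is at most one, and $V_{v_-}\to0$ as $x\to-\infty$. So (26) gives $V_{v_-}(x_0)\le0$.

On $[x_0,\infty)$ take $b=0$. The integrating factor $\exp(-\int_{x_0}^xv)$ tends to zero, and $V_0$ is bounded. So (26) gives $V_0(x_0)\ge0$.

But $\operatorname{sgn}(\mu)A_b$ increases with $b$, so $V_0\le V_{v_-}$. Both values at $x_0$ therefore vanish. Since (B) is strict, (26) now forces $r=0$, that is, $v'=-\bar u(v)$ wherever $v_+<v<v_-$.

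The nonconstant solutions of this equation are translates of the constructed profile, and they do not reach $v_\pm$ at finite $x$. So $v$ is such a translate on the whole line. The velocity determines $e$ by (7), and then $I$ and $f$ by (6). This proves (iii).

## 3 Conclusions

In the massless Anderson–Witting model, a thermal shock wave exists exactly when the incoming gas is faster than $c/\sqrt3$. At every such velocity there is a profile without a subshock, including the range $M_T>3/\sqrt5$ where the Israel–Stewart truncation has no smooth solution. Its temperature rises strictly to the value (1), its thickness obeys (2), and it is unique among profiles whose temperature stays between the end values.

The same class of profiles is used in the hydrodynamic analysis [4]. Profiles whose temperature leaves $[T_-,T_+]$ are not excluded here. Stability in time, finite electron mass and the coupling to the laser field are not treated.
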